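\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{conj}[subsubsection]{Conjecture}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}\newcommand{\cH}{\mathcal H}
\newcommand{\fkc}{\mathfrak c}\newcommand{\fke}{\mathfrak e}
\newcommand{\fkD}{\mathfrak D}\newcommand{\fkK}{\mathfrak K}\newcommand{\fkX}{\mathfrak X}
\newcommand{\sE}{\mathsf E_{\mathrm{ell}}}\newcommand{\Rell}{\Sigma_{\R\text{-ell}}}
\newcommand{\ST}{\mathrm{ST}}\newcommand{\el}{\mathrm{ell}}
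\newcommand{\der}{\mathrm{der}}\newcommand{\sco}{\mathrm{sc}}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Asc}{Asc}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the stable trace formula for Igusa varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertoloni Meli and Shin stabilized the point-counting formula for Igusa varieties attached to any Shimura datum whose group is quasi-split at $p$. We give a short proof of their theorem, in the same generality and with an explicit test function. The terms at $p$ are matched by sorting both sides according to a Newton cocharacter. Neither rigid inner twists nor embedded endoscopic data are used.
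\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Igusa varieties lie over the special fibers of Shimura varieties. Since the work of Harris and Taylor \cite{HT}, their cohomology has been a standard means of passing between the global and local Langlands correspondences. It is studied along the lines laid down by Langlands and Kottwitz.
\begin{enumerate}
\item[Step 1.] Count fixed points, so as to write Hecke traces as sums of orbital integrals.
\item[Step 2.] Convert these sums into stable orbital integrals on endoscopic groups.
\item[Step 3.] Extract automorphic information from the result.
\end{enumerate}

Step 1 is known for data of Hodge type at hyperspecial level \cite{Shi09,MCS}. Shin \cite{Shi10} carried out Step 2 in PEL cases, leaving some constants in the test function at $p$ undetermined. Bertoloni Meli \cite{BM} removed the constants by normalizing all transfer factors through isocrystals, at the cost of global hypotheses on the group. Bertoloni Meli and Shin \cite{BMS} then treated every Shimura datum that is quasi-split at $p$, using local and global rigid inner twists. Their theorem is applied in \cite{KrS}. A local counterpart of their construction appears in \cite[\S5]{BMO}, and the neighboring problem for Newton strata is treated in \cite{Kel}.

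This paper gives a simpler proof of the theorem of \cite{BMS}. As there, Step 1 is a hypothesis, and nothing is assumed about the center or the derived group.

\subsection{Igusa varieties}

Let $(G,X)$ be a Shimura datum with Hodge cocharacter $\mu$, and let $p$ be a prime at which $G$ is quasi-split. Each class in $B(G_{\Q_p},\mu^{-1})$ has a representative $\bb$ whose Newton cocharacter $\nu$ is defined over $\Q_p$. The $\sigma$-centralizer $J$ of $\bb$ is an inner form of the centralizer $M$ of $\nu$. For an algebraic representation $\xi$ of $G$, the compactly supported cohomology of the Igusa variety gives a virtual representation $[H_c]_{\bb,\xi}$ of $G(\A^{\infty,p})\times J(\Q_p)$.

\subsection{The main theorem}

Write $\phi_p^{(j)}$ for the translate of a test function $\phi_p$ on $J(\Q_p)$ by $(j\nu)(p)$. In the following statement we suppress $z$-extensions and central characters. The complete version is Theorem \ref{thm:main}, which is \cite[Thm.~4.4.2]{BMS}.

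\begin{thm}
Assume the point-counting formula (Conjecture \ref{conj}). For $\phi^{\infty,p}$, $\phi_p$ and $j$ as in that formula,
$$\tr\big(\phi^{\infty,p}\phi_p^{(j)}\,\big|\,[H_c]_{\bb,\xi}\big)=\sum_{\fke\in\sE(G)}\iota(\fke)\,\ST^H_{\el}(h^{\infty,p}h_ph_\infty).$$
The sum is over the elliptic endoscopic data $\fke=(H,s,\eta)$ of $G$. The function $h^{\infty,p}$ is a transfer of $\phi^{\infty,p}$, the function $h_\infty$ is the one Kottwitz attaches to $\xi$, and $h_p$ is given by \eqref{eq:h} and \eqref{eq:hp}.
\end{thm}

\subsection{Sketch of proof}

Only the place $p$ is special to Igusa varieties. Let $\gamma_H\in H(\Q_p)$ be $(G,H)$-regular with image $\gamma\in G(\Q_p)$, and let $I$ be the connected centralizer of $\gamma$. We must exhibit
$$\Delta(\gamma_H,\gamma)\sum_{[b]\in B(I),\ [b]\mapsto[\bb]}\langle\kappa_I(b),s\rangle^{-1}\,e(I_{\delta_{[b]}})\,O^J_{\delta_{[b]}}(\phi_p^{(j)})$$
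as a stable orbital integral at $\gamma_H$. Only basic classes $[b]$ contribute, so $\nu_b$ takes values in the center of $I$. This is also the center of the connected centralizer of $\gamma_H$. Hence $\nu_b$ can be read as a fractional cocharacter $\lambda$ of $H$, and we sort the sum by $\lambda$.

The terms with a given $\lambda$ make up an ordinary transfer from $J$ to the centralizer $L_\lambda$ of $\lambda$ in $H$. The reason is that $\langle\kappa_I(b),s\rangle^{-1}$ is the term $\Delta_{III_1}$ of the transfer factor for $J$. We then push this transfer forward to $H$ along the conjugation map, which is a local homeomorphism on the relevant locus. The fiber of that map over $\gamma_H$ is indexed by the same cocharacters $\lambda$, so the two sums agree term by term.

Two large parts of the earlier proof drop out. First, we never need to show that only one Levi subgroup of $H$ contributes at $\gamma_H$. This removes the embedded and effective endoscopic data, and the uniqueness lemma for them \cite[Lem.~2.42]{BM}. Second, the factor for $J$ is derived from the factor for $G$ at $p$, whatever its normalization. This removes the local and global rigid gerbes and their comparison with isocrystals.

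Several ideas come from earlier work. The shape of $h_p$, a transfer followed by an ascent, is due to Shin \cite{Shi10}, after \cite[Ch.~V]{HT}. The groups $L_\lambda$ are indexed by Weyl double cosets in \cite{BM}, where isocrystals were first used to normalize this transfer. The calculation of $\Delta_{III_1}$ is Kaletha's \cite[\S2.2]{Kal}, and the descent of the other terms to a Levi subgroup is as in \cite[Lem.~9.2]{Hal} and \cite[Prop.~5.3]{BM}; we include both arguments. Our push-forward is an instance of Harish-Chandra's integration along fibers \cite{HC}. The global argument follows \cite{Kot90,KSZ}.

\subsection{A guide for the reader}

Section \ref{s:prelim} collects the standard results that we quote and constructs the ascent. Section \ref{s:Igusa} states the point-counting formula, and \S\ref{s:stab} stabilizes it. The heart of the proof is Lemma \ref{lem:ascent} together with \S\ref{ss:p}. No result of \cite{Shi10,BM,BMS,KrS} is used in it. References to \cite{KSZ} follow the numbering of the 2021 version.

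\subsection{Notation and conventions}\label{ss:notation}

Let $G$ be a connected reductive group over a local or global field $F$ of characteristic $0$, with Galois group $\Gamma$ and Weil group $W_F$. We write $Z_G$ for the center, and $\langle\ ,\ \rangle$ for the pairing of $\pi_1(G)$ with $Z(\wh G)=\Hom(\pi_1(G),\C^\times)$. For semisimple $\gamma$, let $G_\gamma$ be the centralizer and $I_\gamma$ its identity component. These coincide when $G_\der$ is simply connected. Put $\fkD(I,G;F)=\ker(H^1(F,I)\to H^1(F,G))$. If $a\in\fkD(I_\gamma,G;F)$ is the class of $\tau\mapsto x^{-1}\tau(x)$, put $\gamma_a=x\gamma x^{-1}$.

Suppose that $F$ is local, and let $e(\cdot)$ be the Kottwitz sign. Inner forms always carry compatible Haar measures. We set
$$O_\gamma(f)=\int_{I_\gamma(F)\backslash G(F)}f(g^{-1}\gamma g)\,dg,\qquad SO_\gamma(f)=\sum_{a\in\fkD(I_\gamma,G;F)}e(I_{\gamma_a})\,O_{\gamma_a}(f).$$
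Given a character $\omega$ of a closed central subgroup $\fkX$, let $\cH(G(F),\omega)$ be the space of smooth functions with compact support modulo $\fkX$ such that $f(xg)=\omega(x)f(g)$ for $x\in\fkX$. The same notation is used adelically.

A fractional cocharacter is a homomorphism from the pro-torus $\D$ with character group $\Q$. If $\lambda:\D\to G$ is defined over $F$, its centralizer $L$ is a Levi factor of an $F$-parabolic subgroup. By the theorem of Borel and Tits on rational points of flag varieties,
\begin{equation}\label{eq:BT}
\fkD(L,G;F)=1.
\end{equation}
Equivalently, every $F$-rational conjugate of $\lambda$ is a $G(F)$-conjugate. We put $D^G_L(l)=\det(1-\Ad(l)\mid\Lie G/\Lie L)$. For semisimple $\gamma\in G$, a comparison of Lie algebras shows that
\begin{equation}\label{eq:central}
\lambda\text{ factors through }Z_{I_\gamma}\iff I_\gamma\subset L\iff\gamma\in L\text{ and }D^G_L(\gamma)\ne0.
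\end{equation}
For $p$-adic $F$, an element $l\in L$ is \emph{acceptable} if its eigenvalues on the negative weight spaces of $\lambda$ in $\Lie G$ have absolute value $>1$. The positive weight spaces are dual to these, so $D^G_L(l)\neq0$ for acceptable $l$.

\section{Preliminaries}\label{s:prelim}

\subsection{Isocrystals}\label{ss:isoc}

Let $F=\Q_p$, and let $\breve F$ be its completed maximal unramified extension, with Frobenius $\sigma$. For a connected reductive $F$-group $I$, let $B(I)$ be the set of $\sigma$-conjugacy classes in $I(\breve F)$. We use the following facts from \cite{Kot85,Kot97}.
\begin{enumerate}
\item[(B1)] The Newton cocharacter $\nu_b$ is functorial in $I$. It satisfies $\nu_b=\Int(b)\circ\sigma(\nu_b)$ and $\nu_{c^{-1}b\sigma(c)}=c^{-1}\nu_bc$. One calls $b$ \emph{basic} if $\nu_b$ is central. In that case $\nu_b$ is defined over $F$ and depends only on $[b]$.
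\item[(B2)] Let $w\mapsto b_w$ be the cocycle of $W_F$ inflated from $\sigma^\Z$ with $b_\sigma=b$. This identifies $B(I)$ with $H^1(W_F,I(\ol{\breve F}))$, which contains $H^1(F,I)$. The Kottwitz map $\kappa_I:B(I)\to\pi_1(I)_\Gamma$ is functorial, and for tori it extends the Tate--Nakayama map.
\item[(B3)] If $T\subset I$ is an elliptic maximal torus, every basic class meets $T(\breve F)$ \cite[Prop.~5.3]{Kot85}.
\end{enumerate}

Let $G$ be connected reductive over $F$. Let $\bb\in G(\breve F)$ be such that $\nu=\nu_\bb$ is defined over $F$. Write $M$ for the centralizer of $\nu$, write $J$ for the $\sigma$-centralizer of $\bb$, and put $D=D^G_M$. By (B1), $M(\breve F)$ contains $\bb$ and $J(F)$. For $I\subset G$, let $\fkD_p(I,G;\bb)$ be the fiber of $B(I)\to B(G)$ over $[\bb]$. Writing $b=c^{-1}\bb\sigma(c)$ gives
\begin{equation}\label{eq:cosets}
\fkD_p(I,G;\bb)=J(F)\backslash\{c\in G(\breve F):c^{-1}\bb\sigma(c)\in I(\breve F)\}/I(\breve F).
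\end{equation}
If $I=I_\gamma$ for a semisimple $\gamma\in G(F)$, then $\delta_{[b]}:=c\gamma c^{-1}$ lies in $J(F)$ and is well defined up to conjugacy.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item A class $[b]\in\fkD_p(I_\gamma,G;\bb)$ is basic if and only if $D(\delta_{[b]})\ne0$.
\item Suppose that $G_\der$ is simply connected and $I_\gamma\subset M$. The classes with $\nu_b=\nu$ form the subset $\fkD_p(I_\gamma,M;\bb)$. The map $[b]\mapsto\delta_{[b]}$ is a bijection from this subset to the set of conjugacy classes in $J(F)$ that are geometrically conjugate to $\gamma$ in $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\nu_b=c^{-1}\nu c$. Thus (i) follows from \eqref{eq:central}, and $\nu_b=\nu$ exactly when $c\in M(\breve F)$. In (ii), $I_\gamma$ is the full centralizer, so the condition on $c$ in \eqref{eq:cosets} is equivalent to $c\gamma c^{-1}\in J(F)$. Hence $\fkD_p(I_\gamma,M;\bb)$ is the set of conjugacy classes in $J(F)$ that are $M(\breve F)$-conjugate to $\gamma$. This is the same as geometric conjugacy, by Steinberg's theorem that $H^1(\breve F,I_\gamma)=1$.
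\end{proof}

\subsection{Local transfer}\label{ss:transfer}

Assume that $G_\der$ is simply connected. Let $(H,s,\eta)$ be an endoscopic datum, with $s\in Z(\wh H)$ and $\eta:{}^LH\to{}^LG$. It determines the \emph{admissible} isomorphisms $i:T_H\to T$ between maximal tori of $H$ and $G$ over $\ol F$. A semisimple $\gamma\in G(F)$ is an \emph{image} of $\gamma_H\in H(F)$ if $\gamma=i(\gamma_H)$ for some such $i$. One calls $\gamma_H$ \emph{$(G,H)$-regular} if every root of $G$ that is trivial on $i(\gamma_H)$ comes from $H$. In that case $H_{\gamma_H}$ is an inner form of $I_\gamma$, and $i$ induces $\Gamma$-equivariant identifications
\begin{equation}\label{eq:centers}
Z_{I_{\gamma_H}}=Z_{I_\gamma},\qquad\pi_1(I_{\gamma_H})=\pi_1(I_\gamma),
\end{equation}
which do not depend on $i$ \cite[\S3]{Kot86}. Through the second we regard $s$ as an element of $Z(\wh I_\gamma)$.

Let $F$ be local. By a \emph{transfer factor} we mean any normalization of the factor
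$$\Delta=\Delta_I\Delta_{II}\Delta_{III_1}\Delta_{III_2}\Delta_{IV}$$
of \cite[\S3]{LS87}. The quotient of its values at two strongly regular matching pairs is canonical. This quotient depends on $\eta$ only up to $\wh G$-conjugacy, and on $s$ only modulo $Z(\wh G)$. If $\gamma_H$ is $(G,H)$-regular and $i$ is defined over $F$, then $\Delta(\gamma_H,i(\gamma_H))$ is the limit of $\Delta(t,i(t))$ as $t\to\gamma_H$ through strongly $G$-regular elements of $T_H(F)$ \cite[\S2.4]{LS90}. There is a character $\omega_H$ of $Z_G(F)$ with $\Delta(x\gamma_H,x\gamma)=\omega_H(x)\Delta(\gamma_H,\gamma)$ \cite[Lem.~3.5.A]{LS90}.

\begin{prop}\label{prop:LS}
Let $F$ be $p$-adic and $\fkX\subset Z_G(F)$ closed. Every $f\in\cH(G(F),1)$ has a \emph{$\Delta$-transfer} $f^H\in\cH(H(F),\omega_H)$, that is, a function such that
$$SO_{\gamma_H}(f^H)=\sum_\gamma\Delta(\gamma_H,\gamma)\,e(I_\gamma)\,O_\gamma(f)$$
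for all $(G,H)$-regular $\gamma_H$. Here $\gamma$ runs over the conjugacy classes of images of $\gamma_H$.
\end{prop}

This is the transfer theorem of Waldspurger and Ng\^o \cite{Wal,Ngo}. It extends to $(G,H)$-regular elements by \cite[Lem.~2.4.A]{LS90}, and to nontrivial $\fkX$ by averaging.

\subsection{Ascent}

Let $H$ be connected reductive over a $p$-adic field $F$. Let $\lambda:\D\to H$ be defined over $F$, with centralizer $L$. Put $L^{\rm reg}=\{l\in L(F):D^H_L(l)\ne0\}$, and let $\omega$ be a smooth character of a closed subgroup $\fkX\subset Z_H(F)$.

\begin{lem}\label{lem:ascent}
Let $\psi\in\cH(L(F),\omega)$ be supported in $L^{\rm reg}$. There is a function $f=\Asc_\lambda(\psi)$ in $\cH(H(F),\omega)$ such that, for every semisimple $\gamma\in H(F)$,
$$O^H_\gamma(f)=\sum_g|D^H_L(g^{-1}\gamma g)|^{-1/2}\,O^L_{g^{-1}\gamma g}(\psi).$$
Here $g$ runs over the finitely many cosets in $H(F)/L(F)$ for which $g\lambda g^{-1}$ factors through $Z_{I_\gamma}$. The same identity holds with $SO$ in place of $O$.
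\end{lem}

\begin{proof}
Consider the map
$$q:H(F)\times^{L(F)}L^{\rm reg}\longrightarrow H(F),\qquad[g,m]\longmapsto gmg^{-1}.$$
Its Jacobian has absolute value $|D^H_L(m)|\neq0$, so $q$ is a local homeomorphism. Put $\psi'=|D^H_L|^{-1/2}\psi$, choose $\rho\in C_c^\infty(H(F))$ with integral $1$, and define
$$\Psi[g,m]=\int_{L(F)}\rho(gl)\,\psi'(l^{-1}ml)\,dl,\qquad f(x)=\sum_{y\in q^{-1}(x)}\Psi(y).$$
The function $\Psi$ is locally constant, $\omega$-equivariant, and compactly supported modulo $\fkX$. Hence so is $f$.

By \eqref{eq:central}, the fiber of $q$ over $x^{-1}\gamma x$ consists of the points $[x^{-1}g,g^{-1}\gamma g]$ with $g$ as in the statement. There are finitely many, because the $g\lambda g^{-1}$ lie in one Weyl orbit for a maximal torus of $I=I_\gamma$. To compute the contribution of one $g$ to $O^H_\gamma(f)$, we may conjugate $\gamma$ and assume $g=1$. Then $I\subset L$, and the contribution is
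\begin{multline*}
\int_{I(F)\backslash H(F)}\int_{L(F)}\rho(x^{-1}l)\,\psi'(l^{-1}\gamma l)\,dl\,dx\\
=\int_{I(F)\backslash L(F)}\psi'(l^{-1}\gamma l)\int_{H(F)}\rho(x^{-1}l)\,dx\,dl=O^L_\gamma(\psi').
\end{multline*}

For the stable identity, note that by \eqref{eq:BT} the sum is indexed by the $F$-homomorphisms $\D\to Z_I$ that are geometrically conjugate to $\lambda$. Stable conjugation identifies this index set with the one for each $\gamma_a$. Fix an index, which we may again take to be $\lambda$. By \eqref{eq:BT} we have $\fkD(I,H;F)=\fkD(I,L;F)$. So each $\gamma_a$ may be chosen $L(\ol F)$-conjugate to $\gamma$, and its corresponding index is then still $\lambda$. Summing over $a$ with the signs $e(I_{\gamma_a})$ gives $SO^L_\gamma(\psi')$.
\end{proof}

\begin{rem}
The following is useful for Step 3, though not needed here. Let $\pi$ be an irreducible representation of $H(F)$ on which $\fkX$ acts by $\omega^{-1}$, with character $\Theta_\pi$. Changing variables by $q$ gives $\tr\pi(f)=\int_{L(F)/\fkX}\psi\,|D^H_L|^{1/2}\,\Theta_\pi$. On acceptable elements, Casselman's theorem \cite[Thm.~5.2]{Cas} identifies $|D^H_L|^{1/2}\Theta_\pi$ with the character of the normalized Jacquet module $\pi_\lambda$ along the positive weights of $\lambda$. So $\tr\pi(f)=\tr\pi_\lambda(\psi)$ if $\psi$ has acceptable support. In that case $f$ is an ascent in the sense of \cite[Def.~2.7.6]{BMS}.
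\end{rem}

\subsection{\texorpdfstring{$z$}{z}-extensions}\label{ss:z}

Let $G$ be any connected reductive group over $\Q$. Let $\sE(G)$ be a set of representatives for its elliptic endoscopic triples $\fke=(H,s,\eta)$, with outer automorphism groups $\Out(\fke)$ \cite[\S7]{Kot84}. For elliptic $\gamma_0\in G(\Q)$ with $I_0=I_{\gamma_0}$, we have the finite group
$$\fkK(I_0/\Q)=\Big(\bigcap_vZ(\wh I_0)^{\Gamma_v}Z(\wh G)\Big)\Big/Z(\wh G).$$

Fix a $z$-extension $1\to Z_1\to G_1\to G\to1$. Thus $G_{1,\der}$ is simply connected and $Z_1$ is an induced central torus, so $H^1(k,Z_1)=1$ for every field $k\supset\Q$. If $\gamma_1\in G_1(\Q)$ lifts $\gamma_0$, its centralizer $I_1$ is the preimage of $I_0$.

We have $\wh G/Z(\wh G)=\wh G_1/Z(\wh G_1)$. Each map $H^1(\Gamma_v,Z(\wh G))\to H^1(\Gamma_v,Z(\wh G_1))$ is injective, because $\wh Z_1^{\Gamma_v}$ is connected. Now elements of $\fkK(I_0/\Q)$, elliptic endoscopic triples, and isomorphisms of triples are all given by data in $(\wh G/Z(\wh G))\rtimes\Gamma$, subject to the local triviality of a class in $H^1(\Gamma,Z(\wh G))$. Therefore $\fkK(I_0/\Q)=\fkK(I_1/\Q)$, and the elliptic triples of $G$ and $G_1$ correspond bijectively, with the same groups $\Out(\fke)$. The endoscopic group $H_1$ of $G_1$ attached to $\fke$ is a central extension of $H$ by $Z_1$. Since $G_{1,\der}$ is simply connected, we can fix an extension of $\wh H_1\to\wh G_1$ to the $L$-groups.

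Applied to $G_1$, Kottwitz's lemma \cite[Lem.~9.7]{Kot86} now reads as follows.

\begin{prop}\label{prop:97}
Let $\gamma_1\in G_1(\Q)$ be elliptic semisimple. Consider the pairs $(\fke,\gamma_H)$, where $\fke\in\sE(G)$ and $\gamma_H$ is a $(G_1,H_1)$-regular stable class in $H_1(\Q)$ with image $\gamma_1$. For each pair, $s$ lies in $Z(\wh I_0)$ and defines an element of $\fkK(I_0/\Q)$. Every element of $\fkK(I_0/\Q)$ arises from exactly one $\fke$ and from exactly $|\Out(\fke)|$ classes $\gamma_H$.
\end{prop}

\section{Igusa varieties}\label{s:Igusa}

This section recalls the hypothesis of the theorem, as formulated in \cite[\S3]{BMS}.

\subsection{The general setup}

Fix a Shimura datum $(G,X)$, a prime $p$ with $G_{\Q_p}$ quasi-split, and embeddings $\ol\Q\hookrightarrow\ol\Q_v$. Let $\mu\in\pi_1(G)$ be the class of the Hodge cocharacters. Fix a class in $B(G_{\Q_p},\mu^{-1})$; its image under $\kappa_G$ is that of $-\mu$. By \cite[\S\S4.3, 6]{Kot85}, for a suitable $r\geq1$ the class has a representative $\bb\in G(\Q_{p^r})$ such that $\nu=\nu_\bb$ is defined over $\Q_p$, $r\nu$ is integral, and
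$$\bb\,\sigma(\bb)\cdots\sigma^{r-1}(\bb)=(r\nu)(p).$$
Define $M$, $J$ and $D$ as in \S\ref{ss:isoc}. For a function $\phi_p$ on $J(\Q_p)$ and $j\in r\Z$, put $\phi_p^{(j)}(\delta)=\phi_p((j\nu)(p)^{-1}\delta)$.

Let $\xi$ be an irreducible algebraic representation of $G_\C$ that is trivial on the anti-cuspidal part of $Z_G^\circ$. Let $K\subset G(\A^\infty)$ be a neat compact open subgroup, and put
$$\fkX^\infty=Z_G(\A^\infty)\cap K,\qquad\fkX=\fkX^\infty Z_G(\R),\qquad\fkX_\Q=\fkX\cap Z_G(\Q).$$
Let $\chi$ be the character of $\fkX$ that is trivial on $\fkX^\infty$ and inverse to the central character of $\xi$ on $Z_G(\R)$. It is trivial on $\fkX_\Q$ \cite[Lem.~1.5.7]{KSZ}. Fix Haar measures on $\fkX^\infty$, $Z_G(\R)$, $G(\A^{\infty,p})$ and $J(\Q_p)$.

We assume that an integral model of parahoric level and an Igusa variety exist, as in \cite[Hyp.~3.1.3, 3.1.6]{BMS}. Their only role is to define $[H_c]_{\bb,\xi}$.

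\subsection{Kottwitz parameters and Kottwitz invariants}

A \emph{Kottwitz parameter} is a triple $\fkc=(\gamma_0,a,[b])$. Here $\gamma_0\in G(\Q)$ is semisimple and $\R$-elliptic, with $I_0=I_{\gamma_0}$. The element $a$ lies in the restricted product of the sets $\fkD(I_0,G;\Q_v)$ over $v\ne p,\infty$, and $[b]\in\fkD_p(I_0,G;\bb)$. The parameter gives conjugacy classes $\gamma_a$ in $G(\A^{\infty,p})$ and $\delta_{[b]}$ in $J(\Q_p)$.

Define $\beta_v\in\pi_1(I_0)_{\Gamma_v}$ as follows. For $v\neq p,\infty$ it is $\kappa_{I_0}(a_v)$, and for $v=p$ it is $\kappa_{I_0}(b)$. For $v=\infty$ it is the class of the Hodge cocharacter of any point of $X$ that factors through an elliptic maximal torus of $I_{0,\R}$. Choose lifts $\tilde\beta_v\in\pi_1(I_0)$, almost all zero, whose images in $\pi_1(G)$ are $0$, $-\mu$ and $\mu$ in these three cases. Let $\tilde\kappa\in Z(\wh I_0)$ lift $\kappa\in\fkK(I_0/\Q)$. Since $\tilde\kappa\in Z(\wh I_0)^{\Gamma_v}Z(\wh G)$, the number $\langle\tilde\beta_v,\tilde\kappa\rangle$ does not depend on the choice of $\tilde\beta_v$. The \emph{Kottwitz invariant} $\alpha(\fkc)$ is the character
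$$\kappa\longmapsto\prod_v\langle\tilde\beta_v,\tilde\kappa\rangle$$
of $\fkK(I_0/\Q)$.

If $[b]$ is basic, we obtain inner forms $I_v$ of $I_0$ over each $\Q_v$. They are the connected centralizers of $\gamma_a$ in $G$ and of $\delta_{[b]}$ in $J$, and the form $I_\infty$ that is anisotropic modulo $Z_G$. If moreover $\alpha(\fkc)=1$, they are the localizations of an inner form $I_\fkc$ of $I_0$ over $\Q$ \cite[Prop.~1.7.12]{KSZ}. We factor the Tamagawa measure of $I_0(\A)$ into local measures and carry these to the $I_v(\Q_v)$.

\subsection{The trace formula for Igusa varieties}

Let $\Rell(G)$ be the set of $\R$-elliptic semisimple stable classes in $G(\Q)$. Put $\bar\iota(\gamma_0)=|(G_{\gamma_0}/I_0)(\Q)|$ and
$$c_1(\fkc)=\vol\big(I_\fkc(\Q)\backslash I_\fkc(\A^\infty)/\fkX^\infty\big),\qquad c_2(\gamma_0)=\big|\ker\big(\ker^1(\Q,I_0)\to\ker^1(\Q,G)\big)\big|.$$

\begin{conj}[{\cite[Conj.~3.3.5]{BMS}}]\label{conj}
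Let $\phi^{\infty,p}\in C_c^\infty(G(\A^{\infty,p}))$ and $\phi_p\in C_c^\infty(J(\Q_p))$ be invariant under the respective components of $\fkX^\infty$. For all sufficiently large $j\in r\Z$, the function $\phi_p^{(j)}$ is supported on acceptable elements, and
\begin{multline}\label{eq:count}
\tr_{\fkX^\infty}\big(\phi^{\infty,p}\phi_p^{(j)}\,\big|\,[H_c]_{\bb,\xi}\big)\\
=\sum_{\gamma_0\in\Rell(G)/\fkX_\Q}\frac{c_2(\gamma_0)\tr\xi(\gamma_0)}{\bar\iota(\gamma_0)}\sum_{\substack{\fkc=(\gamma_0,a,[b])\\\alpha(\fkc)=1}}c_1(\fkc)\,O_{\gamma_a}(\phi^{\infty,p})\,O_{\delta_{[b]}}(\phi_p^{(j)}).
\end{multline}
\end{conj}

The subscript on the trace means that the Hecke operator is an integral modulo $\fkX^\infty$. By Lemma \ref{lem:basic}(i), only basic $[b]$ contribute. The conjecture is a theorem for data of Hodge type at hyperspecial level \cite{MCS}.

\section{Stabilization}\label{s:stab}

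Fix $\phi^{\infty,p}$, $\phi_p$ and $j$ as in the conjecture. To stabilize the right side of \eqref{eq:count}, the only condition we need on $j$ is that $D\neq0$ on the support of $\phi_p^{(j)}$. As usual, the global sums below have finitely many nonzero terms \cite[\S\S7--8]{Kot86}.

\subsection{Initial steps}

\subsubsection{Setup}

Let $G_1$ and $H_1$ be as in \S\ref{ss:z}. Let $\fkX_1\subset Z_{G_1}(\A)\subset Z_{H_1}(\A)$ be the preimage of $\fkX$. The group $\fkX_{1,\Q}=\fkX_1\cap Z_{G_1}(\Q)$ is an extension of $\fkX_\Q$ by $Z_1(\Q)$. It acts on stable classes in $G_1(\Q)$ and $H_1(\Q)$, and we write $\Stab$ for the stabilizers.

Groups of $\A$-points carry Tamagawa measures. We fix a factorization of the measure on $Z_1(\A)$ and use it to lift local measures to extensions by $Z_1$. Write $\tau$ for Tamagawa numbers and put $\tau_\fkX(G)=\vol(G(\Q)\backslash G(\A)/\fkX)$. Normalize the measure on $\fkX_1$ by $\tau_{\fkX_1}(G_1)=\tau_\fkX(G)$.

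The ratio $\tau_{\fkX_1}/\tau$ is the same for $G_1$ and $H_1$, because they have the same maximal split central torus. Also $\tau$ is unchanged under extension by $Z_1$. Therefore the constant $\iota(\fke):=\tau(G)\tau(H)^{-1}|\Out(\fke)|^{-1}$ satisfies
\begin{equation}\label{eq:iota}
\iota(\fke)\,\tau_{\fkX_1}(H_1)=\tau_\fkX(G)\,|\Out(\fke)|^{-1}.
\end{equation}

For each $\fke$, choose any local transfer factors $\Delta_v$ for $(G_1,H_1)$ whose product is the canonical adelic factor of \cite[\S6]{LS87}. If $\gamma_H\in H_1(\Q)$ is $(G_1,H_1)$-regular with image $\gamma_1\in G_1(\Q)$, then by \cite[Lem.~4.1]{Art}
\begin{equation}\label{eq:product}
\prod_v\Delta_v(\gamma_H,\gamma_1)=1.
\end{equation}
The product $\omega_{H_1}$ of the local characters of \S\ref{ss:transfer} is trivial on $Z_{G_1}(\Q)$. So $\chi_{H_1}:=\chi\,\omega_{H_1}^{-1}$ is a character of $\fkX_1/\fkX_{1,\Q}$.

\subsubsection{The first step}

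For a lift $\tilde\kappa$ of $\kappa\in\fkK(I_0/\Q)$, put
\begin{align*}
N^{\infty,p}(\gamma_0,\tilde\kappa)&=\sum_aO_{\gamma_a}(\phi^{\infty,p})\prod_{v\neq p,\infty}\langle\tilde\beta_v,\tilde\kappa\rangle^{-1}e(I_v),\\
N_p(\gamma_0,\tilde\kappa)&=\sum_{[b]\text{ basic}}\langle\tilde\beta_p,\tilde\kappa\rangle^{-1}e(I_p)\,O_{\delta_{[b]}}(\phi_p^{(j)}),\\
N_\infty(\gamma_0,\tilde\kappa)&=\langle\tilde\beta_\infty,\tilde\kappa\rangle^{-1}e(I_\infty)\tr\xi(\gamma_0)\vol(Z_G(\R)\backslash I_\infty(\R))^{-1}.
\end{align*}
Their product does not depend on the lift, and we denote it by $N(\gamma_0,\kappa)$.

\begin{lem}\label{lem:initial}
The right side of \eqref{eq:count} equals
$$\tau_\fkX(G)\sum_{\gamma_1\in\Rell(G_1)/\fkX_{1,\Q}}|\Stab(\gamma_1)|^{-1}\sum_{\kappa\in\fkK(I_0/\Q)}N(\gamma_0,\kappa),$$
where $\gamma_0$ is the projection of $\gamma_1$ to $G$.
\end{lem}

\begin{proof}
Suppose that $[b]$ is basic and $\alpha(\fkc)=1$. Then $\prod_ve(I_v)=1$, by the product formula for the signs of $I_\fkc$. Moreover
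$$c_1(\fkc)\vol(Z_G(\R)\backslash I_\infty(\R))=\tau_\fkX(I_\fkc)=\tau_\fkX(G)\,\tau(I_\fkc)/\tau(G).$$
Kottwitz's formula for Tamagawa numbers gives $\tau(I_\fkc)\,c_2(\gamma_0)=\tau(G)\,|\fkK(I_0/\Q)|$; see \cite[\S4]{Kot90} or \cite[Lem.~8.1.3]{KSZ}. By orthogonality of characters on $\fkK(I_0/\Q)$, the term of $\gamma_0$ in \eqref{eq:count} is therefore $\tau_\fkX(G)\,\bar\iota(\gamma_0)^{-1}\sum_\kappa N(\gamma_0,\kappa)$.

The stable classes in $G(\Q)$ are the $Z_1(\Q)$-orbits of stable classes in $G_1(\Q)$ \cite[\S3]{Kot82}, so the two index sets agree. An element of $\Stab(\gamma_1)$ is central and lies in $G_{1,\der}$, so it has finite order. Since $K$ is neat, it lies in $Z_1(\Q)$. The $\Gamma$-equivariant injection $G_{\gamma_0}/I_0\to Z_1$, $g\mapsto g\gamma_1g^{-1}\gamma_1^{-1}$, thus identifies $(G_{\gamma_0}/I_0)(\Q)$ with $\Stab(\gamma_1)$.
\end{proof}

\subsection{Stabilization away from \texorpdfstring{$p$}{p}}

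The factors $N^{\infty,p}$ and $N_\infty$ do not involve $\bb$. They are the ones that occur for Shimura varieties, and we quote their stabilization.

\begin{prop}\label{prop:away}
For each $\fke$ there are functions $h^{\infty,p}\in\cH(H_1(\A^{\infty,p}),\chi_{H_1}^{-1})$ and $h_\infty\in\cH(H_1(\R),\chi_{H_1}^{-1})$ with the following property. Let $\gamma_H\in H_1(\Q)$ be semisimple. Then $SO_{\gamma_H}(h^{\infty,p}h_\infty)=0$ unless $\gamma_H$ is $(G_1,H_1)$-regular and has an $\R$-elliptic image $\gamma_1\in G_1(\Q)$. In that case
\begin{align*}
SO_{\gamma_H}(h^{\infty,p})&=N^{\infty,p}(\gamma_0,s)\prod_{v\ne p,\infty}\Delta_v(\gamma_H,\gamma_1),\\
SO_{\gamma_H}(h_\infty)&=N_\infty(\gamma_0,s)\,\Delta_\infty(\gamma_H,\gamma_1).
\end{align*}
\end{prop}

\begin{proof}
The function $h^{\infty,p}$ is a transfer of the pullback of $\phi^{\infty,p}$, and $h_\infty$ is Kottwitz's combination of pseudo-coefficients. The two identities are proved in \cite[\S7]{Kot90}, and with $z$-extensions and central characters in \cite[\S\S8.2.3, 8.2.5]{KSZ}. (The transfer factors there are ours with $s$ inverted, so the pairings appear without the exponent $-1$.) By the same references, the stable orbital integral vanishes unless $\gamma_H$ is $(G_1,H_1)$-regular and has an image at every $v\ne p$, elliptic at $\infty$. The assertion about regularity is Morel's \cite[Prop.~3.3.4, Rem.~3.3.5]{Mor}. There is also an image at $p$, because $G_1$ is quasi-split there \cite[\S4]{Kot82}. By \cite[p.~188]{Kot90}, these local images give an image in $G_1(\Q)$.
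\end{proof}

\subsection{Stabilization at \texorpdfstring{$p$}{p}}\label{ss:p}

\subsubsection{Endoscopy at $p$}\label{sss:local}

Until \S\ref{sss:back} we work over $F=\Q_p$ with the following data.
\begin{itemize}
\item $G$ is quasi-split with $G_\der$ simply connected, and $\fkX\subset Z_G(F)$ is closed.
\item $(H,s,\eta)$ is an endoscopic datum with $s\in Z(\wh H)^\Gamma$, and $\Delta$ is a transfer factor for it.
\item $\bb\in G(\Q_{p^r})$ is such that $\nu=\nu_\bb$ is defined over $F$ and $\bb\,\sigma(\bb)\cdots\sigma^{r-1}(\bb)$ is central in $M$.
\end{itemize}
Then $M$ is quasi-split with simply connected derived group. The group $J$ is its inner twist: $J(\ol F)=M(\ol F)$, with $w\in W_F$ acting by $\Int(\bb_w)\circ w$.

Say that $\lambda:\D\to H$ \emph{lies over} $\nu$ if admissible isomorphisms carry it to conjugates of $\nu$. Let $\Lambda$ be a set of representatives for the $H(F)$-conjugacy classes of $F$-rational $\lambda$ lying over $\nu$. It is finite by \eqref{eq:BT}. For $\lambda\in\Lambda$, let $L=L_\lambda$ be its centralizer.

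\begin{lem}\label{lem:Levi}
A $\wh G$-conjugate of $\eta$ restricts to ${}^LL\to{}^LM$ and makes $(L,s,\eta)$ an endoscopic datum for $M$, hence for $J$. An isomorphism between maximal tori of $L$ and $M$ is admissible for this datum if and only if it is admissible for $(G,H)$ and carries $\lambda$ to $\nu$.
\end{lem}

\begin{proof}
Choose $F$-pinnings of $G$ and $H$, with Borel pairs $(B,T_0)$ and $(B_H,T_{H,0})$, for which $\nu$ and $\lambda$ are dominant. Conjugate $\eta$ so that it maps $\wh T_{H,0}$ to $\wh T_0$, and so that the dual isomorphism $i_0:T_{H,0}\to T_0$ carries $\lambda$ to $\nu$. After a further conjugation by the Weyl group of $M$, positive roots of $L$ become positive roots of $M$. The other positive roots of $H$ pair positively with $\lambda$, so they too become positive in $G$.

A comparison of roots shows that $\eta(\wh L)$ is the connected centralizer of $\eta(s)$ in $\wh M$. For $w\in W_F$ write $\eta(w)=n_w\rtimes w$. Both $\eta(w)$ and $w$ normalize $\wh T_0$ and fix $\nu\in X^*(\wh T_0)_\Q$, because $\lambda$ and $\nu$ are $F$-rational. Hence $n_w$ fixes $\nu$, and so $n_w\in\wh M$. This proves the first assertion.

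For the second, conjugate the source to $T_{H,0}$ inside $L$. An isomorphism admissible for $(G,H)$ then has the form $\Int(g)\circ i_0$. It carries $\lambda$ to $\nu$ if and only if $g\in M$.
\end{proof}

\subsubsection{Comparison of transfer factors}

The class function $D=D^G_M$ on $M$ defines one on $J$. Through the admissible isomorphisms it also defines a regular class function on $L$ over $F$, which we still call $D$. On $L$, the condition $D\neq0$ implies $D^H_L\neq0$.

\begin{lem}\label{lem:factor}
There is a transfer factor $\Delta_\lambda$ for $(J,L)$ with the following property. Let $\gamma_H\in L(F)$ be $(G,H)$-regular with $D(\gamma_H)\ne0$. Let $\gamma\in M(F)$ be an image of $\gamma_H$ for $(M,L)$, and let $[b]\in\fkD_p(I_\gamma,M;\bb)$. Then
\begin{equation}\label{eq:factor}
|D(\gamma_H)|^{1/2}\,|D^H_L(\gamma_H)|^{-1/2}\,\Delta_\lambda(\gamma_H,\delta_{[b]})=\Delta(\gamma_H,\gamma)\,\langle\kappa_{I_\gamma}(b),s\rangle^{-1}.
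\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\gamma$ is strongly regular in $G$, and put $T=I_\gamma$ and $\delta=\delta_{[b]}=c\gamma c^{-1}$. We are free to rescale $\Delta_\lambda$. So it suffices to show that the quotient of the two sides is the same for any second such triple $(\gamma_H',\gamma',b')$.

We compare the terms in \cite[\S3]{LS87}, using the pinnings and the conjugate of $\eta$ from Lemma \ref{lem:Levi}. The admissible isomorphism $i:T_H\to T$ with $i(\gamma_H)=\gamma$ is defined over $F$. Since $M$ is the quasi-split form of $J$, we may use $i$ as the admissible embedding for both $(G,H)$ and $(J,L)$.

\emph{The terms other than $\Delta_{III_1}$.} For $J$ these are computed in $M$. The discriminants in \eqref{eq:factor} are the quotient of the two terms $\Delta_{IV}$. Write $i=\Int(x)\circ i_0\circ\Int(y)^{-1}$ with $x\in M_\sco(\ol F)$ and $y\in L(\ol F)$, and order the roots by $xBx^{-1}$ and $yB_Hy^{-1}$. The sign of a root $\alpha$ of $T$ outside $M$ is that of $\langle\alpha,\nu\rangle$, so $\Gamma$ preserves it. In particular $\alpha$ is asymmetric. We may therefore choose $a$-data and $\chi$-data for $G$ with $\chi_\alpha=1$ for all such $\alpha$, and restrict them to $M$. The two terms $\Delta_{II}$ then agree.

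The term $\Delta_I$ is defined by the splitting invariant of $T$, and $\Delta_{III_2}$ by the embeddings ${}^LT\to{}^LG$ and ${}^LT_H\to{}^LH$. By \cite[\S\S2.3, 2.5, 2.6]{LS87}, each of these three objects is built from two ingredients. One is the Tits lift of the Weyl cocycle $x^{-1}\tau(x)$ or $y^{-1}\tau(y)$, which takes values in the Weyl group of $M$ or $L$. The other is a product over roots, to which a root contributes trivially if $\Gamma$ preserves its sign and $\chi_\alpha=1$. So the splitting invariant for $G$ is the image of that for $M$, and the two embeddings factor through those for $M$ and $L$. Hence the terms $\Delta_I$ and $\Delta_{III_2}$ also agree.

\emph{The term $\Delta_{III_1}$.} For $G$ it is $1$, since $\gamma=i(\gamma_H)$. For $J$ we must show that
\begin{equation}\label{eq:III}
\Delta_{III_1}(\gamma_H,\delta;\gamma_H',\delta')=\langle\kappa_T(b),s\rangle^{-1}\langle\kappa_{T'}(b'),s\rangle.
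\end{equation}
Let $u_w\in M_\sco(\ol F)$ lift the image of $\bb_w$ in $M_{\rm ad}$, and depend only on the restriction of $w$ to $\Q_{p^r}$. Choose $g\in M_\sco(\ol F)$ with $g\delta g^{-1}=\gamma$, and put $v_w=g\,u_w\,w(g)^{-1}\in T_\sco(\ol F)$. Define $v'_w$ in the same way. Consider the tori
$$U=(T_\sco\times T'_\sco)/Z_{M_\sco},\qquad V=(T\times T')/Z_M,$$
with the centers embedded antidiagonally. By definition \cite[\S3.4]{LS87}, the left side of \eqref{eq:III} is the pairing of the class of $(v^{-1},v')$ in $H^1(F,U)$ with a character $s_U$ of $X_*(U)$. To describe $s_U$, identify $T'$ with $T$ over $\ol F$ by conjugating $T'_H$ to $T_H$ in $L$. Then $s_U$ is the pullback of $s$ under the multiplication map $U\to T$.

Let $s_V$ be the pullback of $s$ under the multiplication map $m:V\to T$. The Galois actions on $T$ and $T'$ differ by elements of the Weyl group of $L$. So for $\zeta\in X_*(V)$ and $\tau\in\Gamma$, the difference $m(\tau\zeta)-\tau m(\zeta)$ lies in the coroot lattice of $L$, on which $s$ is trivial. Thus $s_V$ is $\Gamma$-invariant. It pulls back to $s_U$ on $U$ and to $(s,s)$ on $T\times T'$.

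The element $gc$ centralizes $\gamma$. Hence the cocycle $g\,\bb_w\,w(g)^{-1}=(gc)\,b_w\,w(gc)^{-1}$ represents $[b]\in B(T)$. It differs from $v_w$ by the central element $u_w^{-1}\bb_w$, which is the same for both triples. So $(v^{-1},v')$ and $(b^{-1},b')$ have the same image in $B(V)$. Pairing with $s_V$ and using (B2) gives \eqref{eq:III}.

\emph{General $\gamma$.} Let $T$ be an elliptic maximal torus of $I_\gamma\subset M$. As $b$ is basic, (B3) lets us assume $b=c^{-1}\bb\sigma(c)\in T(\breve F)$. Elliptic tori transfer to all inner forms \cite[\S10]{Kot86}. So there is an $F$-isomorphism $i:T_H\to T$, admissible for $(M,L)$, with $i(\gamma_H)=\gamma$. The embedding $\Int(c):T\to J$ is also defined over $F$. Apply the strongly regular case to $(t,i(t),b)$ and let $t\to\gamma_H$ in $T_H(F)$. Since $\langle\kappa_T(b),s\rangle=\langle\kappa_{I_\gamma}(b),s\rangle$, the limit is \eqref{eq:factor}.
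\end{proof}

\subsubsection{The test function}

Let $\phi\in\cH(J(F),1)$ be supported where $D\ne0$. By \eqref{eq:factor}, $\Delta_\lambda$ transforms under $\fkX$ by the same character $\omega_H$ as $\Delta$. Let $\phi_\lambda\in\cH(L_\lambda(F),\omega_H)$ be a $\Delta_\lambda$-transfer of $|D|^{1/2}\phi$. Choose $\varepsilon>0$ with $|D|\ge\varepsilon$ on the support of $\phi$. The subset $|D|\ge\varepsilon$ of $L_\lambda(F)$ is open, closed and stably invariant. Multiplying by its characteristic function, we may assume that $\phi_\lambda$ is supported in it. Lemma \ref{lem:ascent} then applies, and we define
\begin{equation}\label{eq:h}
h(\phi)=\sum_{\lambda\in\Lambda}\Asc_\lambda(\phi_\lambda)\in\cH(H(F),\omega_H).
\end{equation}

\begin{prop}\label{prop:local}
Let $\gamma_H\in H(F)$ be $(G,H)$-regular, with image $\gamma\in G(F)$. Then
$$SO_{\gamma_H}(h(\phi))=\Delta(\gamma_H,\gamma)\sum_{\substack{[b]\in\fkD_p(I_\gamma,G;\bb)\\\text{basic}}}\langle\kappa_{I_\gamma}(b),s\rangle^{-1}\,e(I_{\delta_{[b]}})\,O^J_{\delta_{[b]}}(\phi).$$
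\end{prop}

\begin{proof}
Let $Z$ be the common center of $I_{\gamma_H}$ and $I_\gamma$, as in \eqref{eq:centers}. Let $S$ be the set of $F$-homomorphisms $\D\to Z$ that are geometrically conjugate to $\nu$ in $G$. Viewed in $H$, these are the ones lying over $\nu$. So Lemma \ref{lem:ascent} writes the left side as a sum over $S$. The right side becomes a sum over $S$ when we group the classes $[b]$ by $\nu_b$. We claim that the terms indexed by any one element of $S$ agree.

These terms are unchanged if we conjugate $\gamma_H$ in $H(F)$ or $\gamma$ in $G(F)$, carrying the index along. By \eqref{eq:BT} we may thus assume that the index is an element $\lambda\in\Lambda$ in $H$ and is $\nu$ in $G$. Then $I_{\gamma_H}\subset L=L_\lambda$ and $I_\gamma\subset M$. By Lemma \ref{lem:Levi}, $\gamma$ is an image of $\gamma_H$ for $(M,L)$. Moreover $\gamma_H$ is $(M,L)$-regular, and $D(\gamma_H)\neq0$ by \eqref{eq:central}. By Proposition \ref{prop:LS}, the term on the left is
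\begin{multline*}
|D^H_L(\gamma_H)|^{-1/2}\,SO^L_{\gamma_H}(\phi_\lambda)\\
=|D(\gamma_H)|^{1/2}\,|D^H_L(\gamma_H)|^{-1/2}\sum_\delta\Delta_\lambda(\gamma_H,\delta)\,e(I_\delta)\,O^J_\delta(\phi),
\end{multline*}
where $\delta$ runs over the conjugacy classes in $J(F)$ geometrically conjugate to $\gamma$ in $M$. By Lemma \ref{lem:basic}(ii), these are the $\delta_{[b]}$ with $\nu_b=\nu$, each occurring once. Substituting \eqref{eq:factor} gives the term on the right.
\end{proof}

\subsubsection{Return to the global setting}\label{sss:back}

Let $M_1\subset G_{1,\Q_p}$ be the preimage of $M$, and lift $\bb$ to $\bb_1\in M_1(\Q_{p^r})$. Both $\nu_{\bb_1}$ and $\bb_1\sigma(\bb_1)\cdots\sigma^{r-1}(\bb_1)$ are central in $M_1$, because their images are central in $M$. In particular $\nu_{\bb_1}$ is defined over $\Q_p$, and its centralizer is $M_1$. The $\sigma$-centralizer $J_1$ of $\bb_1$ is an extension of $J$ by $Z_1$.

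Write $s=s_pz$ with $s_p\in Z(\wh H)^{\Gamma_p}$ and $z\in Z(\wh G)$. Then $G_1$, $H_1$, $s_p$, $\Delta_p$, $\bb_1$ and the $p$-component of $\fkX_1$ are data as in \S\ref{sss:local}. Let $\phi$ be the pullback of $\phi_p^{(j)}$ to $J_1(\Q_p)$, and put
\begin{equation}\label{eq:hp}
h_p=\langle\mu,z\rangle\,h(\phi)\in\cH(H_1(\Q_p),\chi_{H_1}^{-1}).
\end{equation}

\begin{cor}\label{cor:p}
If $\gamma_H\in H_1(\Q)$ is $(G_1,H_1)$-regular with $\R$-elliptic image $\gamma_1\in G_1(\Q)$, then $SO_{\gamma_H}(h_p)=N_p(\gamma_0,s)\,\Delta_p(\gamma_H,\gamma_1)$.
\end{cor}

\begin{proof}
The maps $G_1(\breve\Q_p)\to G(\breve\Q_p)$ and $J_1(\Q_p)\to J(\Q_p)$ are surjective, and $I_1$ is the preimage of $I_0$. So \eqref{eq:cosets} shows that $\fkD_p(I_1,G_1;\bb_1)\to\fkD_p(I_0,G;\bb)$ is bijective. This bijection preserves basic classes, Kottwitz signs, orbital integrals, and the pairing with $s_p$. Since $\tilde\beta_p$ maps to $-\mu$, we have
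$$\langle\tilde\beta_p,s\rangle^{-1}=\langle\mu,z\rangle\,\langle\kappa_{I_0}(b),s_p\rangle^{-1}.$$
Now apply Proposition \ref{prop:local}.
\end{proof}

\subsection{Final steps}

For $\fke\in\sE(G)$, put $h_1=h^{\infty,p}h_ph_\infty\in\cH(H_1(\A),\chi_{H_1}^{-1})$ and
$$\ST^{H_1}_{\el,\chi_{H_1}}(h_1)=\tau_{\fkX_1}(H_1)\sum_{\gamma_H}|\Stab(\gamma_H)|^{-1}\,SO_{\gamma_H}(h_1).$$
Here $\gamma_H$ runs over the $\fkX_{1,\Q}$-orbits of elliptic semisimple stable classes in $H_1(\Q)$.

\begin{thm}\label{thm:main}
Assume Conjecture \ref{conj}. For $\phi^{\infty,p}$, $\phi_p$ and $j$ as in the conjecture,
$$\tr_{\fkX^\infty}\big(\phi^{\infty,p}\phi_p^{(j)}\,\big|\,[H_c]_{\bb,\xi}\big)=\sum_{\fke\in\sE(G)}\iota(\fke)\,\ST^{H_1}_{\el,\chi_{H_1}}(h_1).$$
\end{thm}

\begin{proof}
Let $Y$ be the set of pairs $(\fke,\gamma_H)$ in which $\gamma_H$ is a $(G_1,H_1)$-regular stable class in $H_1(\Q)$ with an image $\gamma_1\in\Rell(G_1)$. Such classes are elliptic, by \eqref{eq:centers}. By Proposition \ref{prop:away} and \eqref{eq:iota}, the right side of the theorem is
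$$\tau_\fkX(G)\sum_{(\fke,\gamma_H)\in Y/\fkX_{1,\Q}}\frac{SO_{\gamma_H}(h_1)}{|\Stab(\gamma_H)|\,|\Out(\fke)|}.$$
The map $Y\to\Rell(G_1)$ is $\fkX_{1,\Q}$-equivariant with finite fibers. By the orbit--stabilizer formula for the action of $\Stab(\gamma_1)$ on the fiber over $\gamma_1$, this expression equals
$$\tau_\fkX(G)\sum_{\gamma_1\in\Rell(G_1)/\fkX_{1,\Q}}|\Stab(\gamma_1)|^{-1}\sum_{(\fke,\gamma_H)\mapsto\gamma_1}\frac{SO_{\gamma_H}(h_1)}{|\Out(\fke)|}.$$
Proposition \ref{prop:away}, Corollary \ref{cor:p} and \eqref{eq:product} give $SO_{\gamma_H}(h_1)=N(\gamma_0,\kappa)$, where $\kappa\in\fkK(I_0/\Q)$ is the class of $s$. By Proposition \ref{prop:97}, the inner sum is therefore $\sum_\kappa N(\gamma_0,\kappa)$. Lemma \ref{lem:initial} completes the proof.
\end{proof}

\begin{rem}
In \cite{BMS} the transfer factor is the variant $\Delta_D$ of \cite[\S5]{KoS}. Up to a constant it equals $(\gamma_H,\gamma)\mapsto\Delta(\gamma_H^{-1},\gamma^{-1})$; see \cite[Lem.~3.5]{BMN}. Our argument covers this variant as well. Lemma \ref{lem:factor}, Proposition \ref{prop:LS} and \eqref{eq:product} carry over on inverting all elements, and so does Proposition \ref{prop:away} if it is applied to the contragredient of $\xi$. The other steps are unchanged. We may therefore take the $\Delta_v$ to be the factors chosen in \cite{BMS}. Our local identities are then those of \cite[\S4.2, Prop.~4.3.11]{BMS}, so the two stabilized formulas agree term by term.
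\end{rem}

\begin{thebibliography}{BMN}

\bibitem[Art]{Art} J.~Arthur, \emph{A stable trace formula II. Global descent}, Invent. Math. 143 (2001).

\bibitem[BM]{BM} A.~Bertoloni Meli, \emph{An averaging formula for the cohomology of PEL-type Rapoport--Zink spaces}, arXiv:2103.11538.

\bibitem[BMN]{BMN} A.~Bertoloni Meli and K.~H.~Nguyen, \emph{The Kottwitz conjecture for unitary PEL-type Rapoport--Zink spaces}, arXiv:2104.05912.

\bibitem[BMO]{BMO} A.~Bertoloni Meli and M.~Oi, \emph{The $B(G)$-parametrization of the local Langlands correspondence}, arXiv:2211.13864.

\bibitem[BMS]{BMS} A.~Bertoloni Meli and S.~W.~Shin, \emph{The stable trace formula for Igusa varieties, II}, arXiv:2205.05462.

\bibitem[Cas]{Cas} W.~Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).

\bibitem[Hal]{Hal} T.~Hales, \emph{A simple definition of transfer factors for unramified groups}, Contemp. Math. 145 (1993).

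\bibitem[HC]{HC} Harish-Chandra, \emph{Harmonic analysis on reductive $p$-adic groups}, Lecture Notes in Math. 162, 1970.

\bibitem[HT]{HT} M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud. 151, 2001.

\bibitem[Kal]{Kal} T.~Kaletha, \emph{Supercuspidal $L$-packets via isocrystals}, Amer. J. Math. 136 (2014); arXiv:1004.2230.

\bibitem[Kel]{Kel} D.~Kelkar, \emph{Stable trace formula for Newton strata of Shimura varieties}, arXiv:2609.18665.

\bibitem[KSZ]{KSZ} M.~Kisin, S.~W.~Shin and Y.~Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381.

\bibitem[Kot82]{Kot82} R.~Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).

\bibitem[Kot84]{Kot84} R.~Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. 51 (1984).

\bibitem[Kot85]{Kot85} R.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985).

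\bibitem[Kot86]{Kot86} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).

\bibitem[Kot90]{Kot90} R.~Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990.

\bibitem[Kot97]{Kot97} R.~Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997).

\bibitem[KoS]{KoS} R.~Kottwitz and D.~Shelstad, \emph{On splitting invariants and sign conventions in endoscopic transfer}, arXiv:1201.5658.

\bibitem[KrS]{KrS} A.~Kret and S.~W.~Shin, \emph{$H^0$ of Igusa varieties via automorphic forms}, arXiv:2102.10690.

\bibitem[LS87]{LS87} R.~Langlands and D.~Shelstad, \emph{On the definition of transfer factors}, Math. Ann. 278 (1987).

\bibitem[LS90]{LS90} R.~Langlands and D.~Shelstad, \emph{Descent for transfer factors}, in The Grothendieck Festschrift, Vol.~II, Birkh\"auser, 1990.

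\bibitem[MCS]{MCS} S.~Mack-Crane and S.~W.~Shin, \emph{Counting points on Igusa varieties of Hodge type}, preprint.

\bibitem[Mor]{Mor} S.~Morel, \emph{On the cohomology of certain noncompact Shimura varieties}, Ann. of Math. Stud. 173, 2010.

\bibitem[Ng\^o]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Shi09]{Shi09} S.~W.~Shin, \emph{Counting points on Igusa varieties}, Duke Math. J. 146 (2009).

\bibitem[Shi10]{Shi10} S.~W.~Shin, \emph{A stable trace formula for Igusa varieties}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[Wal]{Wal} J.-L.~Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997).

\end{thebibliography}

\end{document}
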